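# Non-Abelian monopoles over almost complex four-manifolds: global Hamiltonian charts and true Morse indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a symplectic four-manifold, Feehan and Leness constructed almost Hermitian structures on local thickenings of the moduli space of non-Abelian monopoles, and computed a virtual Morse index for Hitchin's function. We construct a single Hamiltonian thickening of the whole non-compact moduli space, over every almost Hermitian four-manifold. Over a symplectic four-manifold the thickening can be made symplectic. We then pass from virtual to true indices. On every almost complex four-manifold, with any metric and a suitable determinant connection, Hitchin's function has a unique maximum at a Seiberg–Witten point. If the virtual index there is positive, it equals the true Morse index after a small perturbation.

## 1. Introduction

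### 1.1 Setting

Let $X$ be a closed, connected, oriented Riemannian four-manifold with Euler characteristic $e$ and signature $\sigma$. Let $\mathfrak s=(W^\pm,\rho)$ be a spin$^c$ structure, equipped with a spin$^c$ connection, whose class $c=c_1(W^+)$ satisfies $c^2=2e+3\sigma$. Equivalently, $W^+$ has a nowhere-zero section, so $\mathfrak s$ is the canonical structure of an orthogonal almost complex structure $J$. Then $W^+=\Lambda^{0,0}\oplus\Lambda^{0,2}$, and the fundamental form $\omega$ satisfies $\rho(i\omega)=2j$, where $j=\operatorname{diag}(1,-1)$.

Let $E$ be a Hermitian bundle of rank two and $B$ a unitary connection on $\det E$. The monopole equations for a unitary connection $A$ inducing $B$ and a section $\Phi=(\varphi,\psi)$ of $W^+\otimes E$ are

$$
D_A\Phi+\rho(\vartheta)\Phi=0,\qquad 
\rho(F_A^+)_0=\tau(\Phi\Phi^*)_{00}-\frac{r}{\gamma^2+|\psi|^2}\,j\otimes(\psi\psi^*)_0 .\tag{1}
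$$

Subscripts denote trace-free parts. Here $\vartheta$ is a complex one-form, $\tau$ is an endomorphism of $\Lambda^+$ with $|\tau-1|\le\frac12$, and $r\ge0$, $\gamma>0$. The equations with a "regularized Taubes perturbation" in [FL] are of this form, with $\tau=1$. *Unperturbed* means $\vartheta=0$, $\tau=1$, $r=0$.

Let $\mathcal C$ be the Hilbert manifold of $L^2_4$ pairs with $\Phi\not\equiv0$, modulo determinant-one gauge transformations. Let $\mathcal M\subset\mathcal C$ be the space of solutions. *Hitchin's function* is $f=\frac12\|\Phi\|_{L^2}^2$. At $p\in\mathcal M$ the deformation complex $(d^0,d^1)$ has cohomology $H^1_p$, the Zariski tangent space, and $H^2_p$. The point is *regular* if $H^2_p=0$. See [FL1, FL2] for these foundations.

The circle $G=S^1/\{\pm1\}$ acts by scaling $\Phi$. The action is free except at the *Seiberg–Witten points*, where $A$ preserves a splitting $E=L_1\oplus L_2$ and $\Phi\in\Gamma(W^+\otimes L_1)$. There $z\in G$ acts through $\operatorname{diag}(1,z)$. The points with a given $L_1$ form the *stratum* of $\mathfrak s\otimes L_1$. For a line bundle $N$ put $\chi(N)=\frac14(e+\sigma)+\frac12c_1(N)\cdot(c_1(N)+c)$, and define

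$$
\lambda^-=-2\chi(L_1L_2^{-1}),\qquad \lambda^0=2\chi(L_1)-2\chi(\mathbb C),\qquad \lambda^+=2\chi(L_2)-2\chi(L_2L_1^{-1}).\tag{2}
$$

### 1.2 Previous results

For Kähler surfaces, Feehan and Leness [FL0] computed the virtual Morse–Bott index of $f$. Feehan [F1] proved that on a complex analytic space a positive virtual index excludes a local minimum. For projective surfaces, Kool, Manschot and Thomas [KMT] recently constructed a $(-2)$-shifted symplectic structure on the algebraic moduli space.

For non-integrable $J$, the best results I know are those of [FL].

* If $X$ is almost Kähler, each Seiberg–Witten point has a *local* finite-dimensional thickening with an invariant almost Hermitian structure. The action is stated to be Hamiltonian, with the Seiberg–Witten points as critical points and with virtual signature (2). These are Theorem 26, Corollary 27 and Theorems 28–29 there.
* If $X$ has indefinite intersection form, $b^+>1$, $e>0$ and a basic class, then its blow-up carries a bundle with $0>p_1(\mathfrak{su}(E))\ge-e(X)$ and $\lambda^->0$ (Theorem 6; see also Corollary 31).

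The almost Hermitian case is left open in [FL, §1.9.1]. The passage from virtual indices to statements about local minima, for non-integrable $J$, is left open in [FL, §1.5].

### 1.3 New results

A *global chart* consists of a finite-dimensional $G$-manifold $V$, an equivariant vector bundle $O\to V$ and an equivariant section $s$. We require an equivariant homeomorphism $s^{-1}(0)\cong\mathcal M$ under which $\ker ds=H^1$ and $\operatorname{coker}ds=H^2$.

The chart is *Hamiltonian* if $O$ is complex and $V$ has an invariant almost Hermitian structure whose fundamental form satisfies $\iota_\xi\Omega=-dH$ for an invariant function $H$. Here $\xi$ generates the action. The *virtual signature* at a fixed point $p$ lists the real dimensions of the negative, zero and positive weight parts of $T_pV-O_p$.

Call a stratum *good* if the Seiberg–Witten equations cut it out transversely and $f$ is locally constant on it. Every transverse zero-dimensional stratum is good.

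**Theorem A.** *Let $X$ be any closed connected almost Hermitian four-manifold, with arbitrary data in (1).*

1. *The whole of $\mathcal M$ has a Hamiltonian global chart. The function $H$ is Morse–Bott, its critical points in $\mathcal M$ are exactly the Seiberg–Witten points, and their virtual signature is (2). One can arrange that $H=f$ on $\mathcal M$ outside any given invariant neighbourhood of the strata that are not good.*
2. *If $d\omega=0$ and $\tau=1$, there is also a Hamiltonian global chart with $d\Omega=0$, with the same critical points in $\mathcal M$ and the same virtual signature, and with*
$$H|_{\mathcal M}=\frac12\int_X\big(|\varphi|^2-K|\psi|^2\big),\qquad K=1+\frac{2r}{\gamma^2+|\psi|^2}.$$
3. *The manifold of regular non-split points of $\mathcal M$ itself has an invariant almost Hermitian structure.*

For $r=0$ and generic parameters every non-split point is regular [F2, Te].

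The next theorem concerns the actual moduli space. Take $E=\mathbb C\oplus L$ and $w=c_1(L)$. On the stratum of $\mathfrak s$, formula (2) gives $\lambda^0=\lambda^+=0$ and

$$\lambda^-=\lambda:=c\cdot w-w^2-\tfrac12(e+\sigma).$$

**Theorem B.** *For every metric, every $\mathfrak s$ with $c^2=2e+3\sigma$ and every $L$, there are a spin$^c$ connection and a connection $B$ with the following property. The unperturbed equations have a Seiberg–Witten point $p_0$, transversely cut out in the stratum of $\mathfrak s$, such that:*

1. *$p_0$ is the unique maximum of $f$ on $\mathcal M$, and also on its Uhlenbeck compactification.*
2. *The Hessian of $f$ is negative definite on $H^1_{p_0}$, and $\dim H^1_{p_0}\ge\lambda$. If $\lambda>0$, then $p_0$ is a limit of non-split solutions and is not a local minimum.*
3. *If $\lambda>0$, an arbitrarily small change of $(B,\tau,\vartheta)$ makes the continuation of $p_0$ a regular point of $\mathcal M$ and a nondegenerate critical point of $f$ of Morse index exactly $\lambda$. A neighbourhood of it in $\mathcal M$ then has an invariant Kähler structure with Hamiltonian $f$.*

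The Hessian at a singular point is defined in §4.2.

**Theorem C.** *Suppose $b^+\ge2$, $b^-\ge1$ and $c$ is not torsion. Fix a non-torsion class $w_0\in H^2(X;\mathbb Z)$ and a finite set $\mathcal B$ of spin$^c$ structures, for example those with non-zero Seiberg–Witten invariant.*

1. *There is $w\equiv w_0 \pmod 2$ with $w^2=w_0^2$ and $\lambda$ arbitrarily large, such that every stratum indexed by $\mathcal B$ has $\lambda^-=\lambda$.*
2. *Suppose also that $X$ is almost Kähler, $\mathfrak s$ is canonical and $c^2<0$. Then $w$ and the data of Theorem B can be chosen so that $p_0$ is the only point in the strata indexed by $\mathcal B\cup\{\mathfrak s\}$. In particular, these strata contain no local minimum of $f$.*

Here $p_1(\mathfrak{su}(E))=w_0^2$. On a blow-up one may take for $w_0$ the class used in [FL], or an exceptional class. Part 1 applies to the blow-up of any manifold with $b^+>1$ and a basic class, so the indefiniteness hypothesis of [FL] is not needed. Part 2 applies to every symplectic four-manifold with $b^+>1$ after $\max(1,c_1^2+1)$ blow-ups.

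### 1.4 Scope

Two points in [FL] require care, and they explain the form of these statements.

First, the Hamiltonian in [FL] is the restriction of $f$ to a thickening whose tangent space is built from eigenspaces below a large cut-off $\nu$. The projections onto these spaces tend strongly to the identity. Hence $df=\operatorname{Re}\langle(0,\Phi),\cdot\rangle$ is non-zero on them for all large $\nu$, even at a fixed point. So the extension of $f$ off $\mathcal M$ has to be chosen differently, and we use abstract charts to do this. Also, any Hamiltonian is locally constant on the fixed set, so $H=f$ is impossible on a stratum where $f$ is not locally constant.

Second, [FL, Theorem 6] is stated for all non-empty strata. Its proof fixes this finite set before choosing $w$, although the equations of the strata depend on $w$. Theorem C is therefore stated for a finite set fixed in advance.

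I do not prove the Bogomolov–Miyaoka–Yau inequality, which is the eventual aim of [FL]. Theorem A, like the results it extends, is virtual and does not itself exclude local minima. Theorems B and C do not exclude local minima in other strata, at non-split points, or in lower Uhlenbeck levels.

## 2. Proof of Theorem A

Inner products on $E$ are linear in the first variable. Write $\Phi=(\varphi,\psi)$ in any unitary frame of $W^+$. Then

$$(\Phi\Phi^*)_{00}=\begin{pmatrix}\frac12(\varphi\varphi^*-\psi\psi^*)_0&(\varphi\psi^*)_0\\(\psi\varphi^*)_0&\frac12(\psi\psi^*-\varphi\varphi^*)_0\end{pmatrix},$$

and so

$$(\Phi\Phi^*)_{00}\Phi=\Big(\tfrac14|\varphi|^2\varphi+\tfrac54|\psi|^2\varphi-\langle\varphi,\psi\rangle\psi,\ \ \tfrac14|\psi|^2\psi+\tfrac54|\varphi|^2\psi-\langle\psi,\varphi\rangle\varphi\Big).\tag{3}$$

In particular $|(\Phi\Phi^*)_{00}|^2=\langle(\Phi\Phi^*)_{00}\Phi,\Phi\rangle\ge\frac14|\Phi|^4$.

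The $r$-term in (1) is bounded. The Weitzenböck formula therefore gives $\frac12\Delta|\Phi|^2+\frac18|\Phi|^4\le C|\Phi|^2$, where $\Delta=d^*d$. By the maximum principle, $\Phi$ and $F_A^+$ are uniformly bounded on $\mathcal M$. By Chern–Weil theory, so is $\|F_A\|_{L^2}$.

### 2.1 A uniform bound on kernels

Let $\mathcal D_0=(d^0)^*\oplus d^1$. Use the standard identifications

$$\Lambda^1\otimes\mathfrak{su}(E)\cong\Lambda^{0,1}\otimes\mathfrak{sl}(E),\qquad(\Lambda^0\oplus\Lambda^+)\otimes\mathfrak{su}(E)\cong(\Lambda^{0,0}\oplus\Lambda^{0,2})\otimes\mathfrak{sl}(E).$$

With suitable normalizing constants, $\mathcal D_0$ has the same symbol as the complex-linear operator $\mathcal D_1=(\bar\partial_A^*\oplus\bar\partial_A)\oplus D_A$. Their difference has order zero and is uniformly bounded on $\mathcal M$. The operators $\mathcal D_t=(1-t)\mathcal D_0+t\mathcal D_1$ define $G$-equivariant Fredholm maps $\mathcal E_1\to\mathcal E_2$ between Hilbert bundles over $\mathcal C$.

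At a fixed point, the weight $-1$ part of $\mathcal D_1$ is $\bar\partial^*\oplus\bar\partial$ on $(0,1)$-forms with values in $L_1L_2^{-1}$. The weight $0$ part is the same operator for the trivial bundle, plus the Dirac operator on $L_1$. The weight $1$ part is the same operator for $L_2L_1^{-1}$, plus the Dirac operator on $L_2$. By the index theorem their real indices are the numbers (2), as in [FL, Chapter 11].

**Lemma 1.** *The dimensions of $\ker\mathcal D_t$ and $\operatorname{coker}\mathcal D_t$ are bounded on $\mathcal M\times[0,1]$.*

*Proof.* The index is constant, so it suffices to bound the kernel. We use Rumin's method for Cwikel–Lieb–Rozenblum bounds [Ru, Fr].

Put $\mathsf H=\nabla_A^*\nabla_A+1$. By the Weitzenböck formula, every $v\in\ker\mathcal D_t$ satisfies $\langle\mathsf Hv,v\rangle\le\int Y|v|^2$, where $Y=C(1+|F_A|)$. Take $v_1,\dots,v_n$ in the kernel, orthonormal for $\langle\mathsf H\cdot,\cdot\rangle$, and put $\varrho=\sum|v_i|^2$. Let $\Pi_s$ be the spectral projection of $\mathsf H$ onto $[0,s]$.

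Heat kernel domination [HSU] gives $\operatorname{tr}\exp(-t\mathsf H)(x,x)\le Ct^{-2}$ for all $t>0$, independently of $A$. By Bessel's inequality,

$$\sum_i|\Pi_sv_i(x)|^2\le\operatorname{tr}(\mathsf H^{-1}\Pi_s)(x,x)\le3\int_{1/s}^\infty\operatorname{tr}\exp(-t\mathsf H)(x,x)\,dt\le C_1s .$$

Therefore

$$n=\int_0^\infty\sum_i\|(1-\Pi_s)v_i\|^2ds\ge\int_X\int_0^\infty\big(\sqrt\varrho-\sqrt{C_1s}\big)_+^2\,ds=\frac{\|\varrho\|_{L^2}^2}{6C_1}.$$

Since also $n\le\int Y\varrho$, we get $n\le6C_1\|Y\|_{L^2}^2$, which is bounded. ∎

### 2.2 An almost complex global chart

We use the usual stabilization of a Fredholm section. Lemma 1 replaces compactness.

Let $N$ be the bound in Lemma 1, and let $U=\mathbb R^N\oplus\mathbb C^N$ with weights $0$ and $1$. Near the orbit of any $(p,t)\in\mathcal M\times[0,1]$ there is an equivariant real bundle map $U\to\mathcal E_2$ that surjects onto the cokernels. On a free orbit, choose such a map at one point and extend it equivariantly. At a fixed point, use the fact that the cokernel has only the weights $0,\pm1$.

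The space $\mathcal M/G$ is separable and metrizable. By the local Kuranishi models it has covering dimension at most $N$. Hence every open cover of $(\mathcal M/G)\times[0,1]$ has a locally finite open refinement that is a union of $N+2$ families of pairwise disjoint sets [En, §3.2].

Use one copy of $U$ for each family and cut off by a partition of unity. Then extend complex-linearly to $O_0=U^{N+2}\otimes_{\mathbb R}\mathbb C$. This gives equivariant complex-linear maps $\ell_t:O_0\to\mathcal E_2$ such that $\mathcal D_t+\ell_t$ is onto over $\mathcal M\times[0,1]$. Surjectivity is an open condition. By smooth approximation and averaging, we may take $\ell_t$ smooth and defined near $\mathcal M$ in $\mathcal C$.

Write (1) as $\mathcal S(p)=0$, and let $\ell'$ be $\ell_0$ without its $\Lambda^0$ component. Near $\mathcal M\times0$ the set

$$V_0=\{(p,v)\in\mathcal C\times O_0:\ \mathcal S(p)+\ell'_p(v)=0\}$$

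is a finite-dimensional $G$-manifold. With the section $s_0(p,v)=v$, it is a global chart.

Since $(d^0)^*d^0$ is invertible, $TV_0|_{\mathcal M}\cong\ker(\mathcal D_0+\ell_0)$. The kernels of $\mathcal D_t+\ell_t$ form an equivariant vector bundle over $\mathcal M\times[0,1]$. So $TV_0|_{\mathcal M}$ is equivariantly isomorphic to the complex bundle $\ker(\mathcal D_1+\ell_1)$. After approximation and shrinking, $V_0$ has a smooth invariant almost complex structure such that, at every Seiberg–Witten point,

$$T_pV_0-O_0=\operatorname{ind}_G\mathcal D_1.\tag{4}$$

**Proof of part 3.** Let $Q$ be the quotient of the regular non-split locus by $G$, and let $T=T\mathcal M/G\to Q$. Since $T\mathcal M\oplus O_0\cong TV_0$, the bundle $T\oplus\mathbb R^{2m}$ is complex for some $m$. The rank of $T$ is even and equals $\dim Q+1$.

Suppose that $T'\oplus\mathbb R^2$ has an orthogonal complex structure $\mathsf J$, with $\operatorname{rank}T'=2n>\dim Q$. Let $e_1,e_2$ be the standard frame of $\mathbb R^2$. Then $\mathsf Je_1$ and $e_2$ are sections of the $S^{2n}$-bundle of $e_1^\perp$, so they are homotopic. Hence $T'\cong\langle e_1,\mathsf Je_1\rangle^\perp$ is complex. By induction $T$ is complex. Pull a complex structure and a Hermitian metric back from $Q$. ∎

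### 2.3 Making the chart Hamiltonian

Suppose that $V_0$ carries an invariant two-form $\Omega_0$, possibly degenerate, and an invariant function $F$ with

$$\iota_\xi\Omega_0=-dF.\tag{5}$$

Let $\pi:V=T^*V_0\to V_0$, with tautological one-form $\kappa$. Put

$$\Omega=d\kappa+\pi^*\Omega_0,\qquad H=\kappa(\xi)+\pi^*F,\qquad O=O_0\oplus\pi^*T^*V_0 .$$

Let $s$ be $s_0$ together with the tautological section. This is again a global chart, and $H=F$ on $\mathcal M$.

The form $\Omega$ is nondegenerate, it is closed if $\Omega_0$ is, and $\iota_\xi\Omega=-dH$. Choose an invariant compatible almost complex structure. The cotangent fibres are Lagrangian, so $TV\cong\pi^*(TV_0\oplus\overline{TV_0})$ as equivariant complex bundles. Give $O$ the complex structure of $O_0\oplus\pi^*\overline{TV_0}$. Then (4) shows that the virtual signature is (2).

By nondegeneracy, the critical points of $H$ are the fixed points. Differentiating $\iota_\xi\Omega=-dH$ at a fixed point shows that the Hessian is $m$ times the metric on the weight $m$ subspace. So $H$ is Morse–Bott. It remains to solve (5).

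**Proof of part 1.** We first show that (5) is solvable whenever $F$ is locally constant on $V_0^G$. The equation is linear and pointwise in $\Omega_0$, so invariant local solutions suffice.

Where $\xi\neq0$, take $\Omega_0=dF\wedge\xi^\flat/|\xi|^2$. Near a fixed point $p$, linearize the action. The coordinates normal to the fixed set are then constant multiples of components of $\xi$. By Hadamard's lemma, $F-F(p)=\theta(\xi)$ for some one-form $\theta$. Average $\theta$ and take $\Omega_0=d\theta$.

Now we construct $F$. Along a good stratum, $s_0:V_0^G\to O_0^G$ is a submersion, and $f$ is locally constant on its zero set. Hadamard's lemma and a partition of unity give a smooth map $b$ such that $f-\langle b,s_0\rangle$ is locally constant on $V_0^G$ near the good strata. Extend $b$ to an invariant map $V_0\to O_0^G$.

The strata are open and closed in $\mathcal M^G$. Multiply $f-\langle b,s_0\rangle$ by an invariant cut-off function that vanishes near the strata that are not good. Take the cut-off equal to $1$ near the good strata, and on $\mathcal M$ outside the given neighbourhood. After shrinking $V_0$, the product $F$ is locally constant on $V_0^G$. ∎

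**Proof of part 2.** On the affine space of pairs define

$$\Theta(\dot\Phi)=\tfrac12\operatorname{Im}\int\big(\langle\dot\varphi,\varphi\rangle-K\langle\dot\psi,\psi\rangle\big),\qquad 
\widetilde\Omega=-\int\operatorname{tr}(\dot A_1\wedge\dot A_2)\wedge\omega+d\Theta .$$

The two-form $\widetilde\Omega$ is closed and invariant. An infinitesimal gauge transformation $\zeta$ generates the vector field $X_\zeta=(-d_A\zeta,\zeta\Phi)$. Since $d\omega=0$, Stokes' theorem gives $\iota_{X_\zeta}\widetilde\Omega=-d\mu(\zeta)$, where

$$\mu(\zeta)=\int\operatorname{tr}\zeta\Big(\Lambda_\omega F_A-\tfrac i2(\varphi\varphi^*-K\psi\psi^*)\Big).$$

The $\omega$-component of (1) says exactly that $\mu=0$. Scalar multiplication has generator $X_0=(0,i\Phi)$ and Hamiltonian $\Theta(X_0)=\frac12\int(|\varphi|^2-K|\psi|^2)$.

Let $\theta$ be the Coulomb connection on the principal gauge-group bundle over $\mathcal C$. The coupling form $\widetilde\Omega-d(\mu(\theta))$ is closed, invariant and annihilated by every $X_\zeta$, so it descends to $\mathcal C$. Its Hamiltonian for $X_0$ is $\Theta(X_0)-\mu(\theta(X_0))$, which equals $\Theta(X_0)$ on $\mathcal M$. Pull both back to $V_0$, and double the form because $\xi=\frac12X_0$. This solves (5) with $\Omega_0$ closed. ∎

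## 3. A sharp upper bound for Hitchin's function

For $u\in\Gamma(W^+)$ define a real self-dual form $\eta(u)$ by $\rho(i\eta(u))=(uu^*)_0$. The map $\eta$ is the quadratic Hopf map, and $|\eta(u)|$ is a fixed multiple of $|u|^2$. For a split pair, the unperturbed curvature equation reads

$$i(F_{A_2}-F_{A_1})^+=\eta(\Phi).\tag{6}$$

Let $u$ be nowhere zero. Then $a\mapsto\rho(ia)u$ is an isomorphism from real one-forms to $W^-$. So there is a unique spin$^c$ connection with $Du=0$, and we use it. If

$$iF_B^+=R\,\eta(u)\tag{7}$$

for a constant $R>0$, then $p_0=(d\oplus B,\ \sqrt R\,u\oplus0)$ is a solution on $\mathbb C\oplus L$.

The next estimate is modelled on Taubes' argument for symplectic manifolds [Ta]. Here the connection is non-Abelian and $\eta(u)$ need not be closed. This produces terms linear in the deviation from $p_0$, which we remove by solving an adjoint equation.

**Proposition 2.** *Let $\mathcal U$ be a $C^\infty$-compact set of nowhere-zero spinors. There are $R_0,\delta>0$, independent of $L$ and $B$, with the following property. Suppose $u\in\mathcal U$, $R\ge R_0$ and (7) holds. Let $(A,\Phi)$ solve the unperturbed equations on any rank-two bundle with determinant $(L,B)$. Put $h=|u|^2$, write $\Phi=u\otimes\alpha+\beta$ with $\beta\in\Gamma(u^\perp\otimes E)$, and let*

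$$I=\int_X|\nabla_A\alpha|^2+(|\alpha|^2-R)^2 .$$

*Then, for each of the weights $k=1$ and $k=h$,*

$$\int k|\Phi|^2\le R\int kh-\frac\delta R\,I.\tag{8}$$

*If $I=0$, then $E\cong\mathbb C\oplus L$ and $(A,\Phi)$ is gauge equivalent to $p_0$.*

*Proof.* All constants depend only on the metric and $\mathcal U$. Give $u^\perp$ the projected connection. Write $\mathrm{Lin}$ for any complex-linear expression in $(\nabla\alpha,\nabla\beta,\beta)$ whose coefficients are smooth tensors determined by $u$ and act trivially on $E$.

**Step 1: second-order equations.** The Weitzenböck formula gives

$$\nabla^*\nabla\Phi+\mathcal R\Phi+\rho(F_A^+)\Phi=0,\qquad \rho(F_A^+)=(\Phi\Phi^*)_{00}-\tfrac R2(uu^*)_0,$$

where $\mathcal R\in\operatorname{End}W^+$. Since $Du=0$, we have $\nabla^*\nabla u+\mathcal Ru=0$. So the first two terms contain no undifferentiated $\alpha$. Using (3),

$$\nabla^*\nabla\alpha+\tfrac h4(|\alpha|^2-R)\alpha+\tfrac54|\beta|^2\alpha-\langle\alpha,\beta\rangle\beta=\mathrm{Lin},\tag{9}$$

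$$\nabla^*\nabla\beta+\tfrac14(Rh+|\beta|^2)\beta+\tfrac54h|\alpha|^2\beta-h\langle\beta,\alpha\rangle\alpha=\mathrm{Lin}.\tag{10}$$

Pair (10) with $\beta$ and integrate. For large $R$, Young's inequality gives

$$\int|\nabla\beta|^2+R|\beta|^2+|\beta|^4+|\alpha|^2|\beta|^2\le\frac CR\int|\nabla\alpha|^2.\tag{11}$$

**Step 2: gauge-invariant unknowns.** Put $q_1=|\alpha|^2-R$ and $q_2=\langle\beta,\alpha\rangle\in\Gamma(u^\perp)$, and let $q=(q_1,q_2)$. We claim that

$$\langle\mathrm{Lin},\alpha\rangle=Pq+O(|\beta||\nabla\alpha|),\tag{12}$$

where $P$ is a real-linear first-order operator determined by $u$.

This is clear for $\langle\beta,\alpha\rangle=q_2$ and for $\langle\nabla\beta,\alpha\rangle=\nabla q_2-\langle\beta,\nabla\alpha\rangle$. It remains to treat the one-form $\theta=\langle\nabla\alpha,\alpha\rangle$. Its real part is $\frac12dq_1$. Contracting the Dirac equation with $\alpha$ gives $\rho(\theta)u=-\langle D_A\beta,\alpha\rangle$. This expresses $\operatorname{Im}\theta$ in terms of the quantities already treated, and proves (12).

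Now use

$$\Delta q_1=2\operatorname{Re}\langle\nabla^*\nabla\alpha,\alpha\rangle-2|\nabla\alpha|^2,$$

$$\nabla^*\nabla q_2=\langle\nabla^*\nabla\beta,\alpha\rangle+\langle\beta,\nabla^*\nabla\alpha\rangle-2\langle\nabla\beta,\nabla\alpha\rangle .$$

Substituting (9), (10) and (12), we obtain, for another such operator $P$,

$$\mathcal Lq:=\big(\nabla^*\nabla+\tfrac{Rh}2-P\big)q=-(S_1,S_2),\tag{13}$$

where

$$S_1=2|\nabla\alpha|^2+\tfrac h2q_1^2+\tfrac52|\alpha|^2|\beta|^2-2|q_2|^2+O(|\beta||\nabla\alpha|),$$

$$S_2=\tfrac12(hq_1+|\beta|^2)q_2+O\big(|\nabla\alpha|^2+|\nabla\beta|^2+|\beta|^2\big).$$

We have $|q_2|\le|\alpha||\beta|$, and (11) gives $\int|\beta||\nabla\alpha|\le CI/R$. Hence there is $\delta_1>0$ such that, for large $R$,

$$\int kS_1\ge\delta_1I,\qquad\int|S_1|+|S_2|\le CI.\tag{14}$$

**Step 3: the adjoint equation.** For large $R$, both $\mathcal L$ and $\mathcal L^*$ are coercive, hence invertible. Solve $\mathcal L^*m=(\frac12Rhk,0)$ and put $z=m-(k,0)$. Then $\mathcal L^*z=-(\nabla^*\nabla-P^*)(k,0)$ is bounded independently of $R$. At a maximum of $|z|$,

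$$0\le\tfrac12\Delta|z|^2\le-|\nabla z|^2-\tfrac{Rh}2|z|^2+C(|\nabla z|+|z|+1)|z| .$$

So $\sup|z|\le C/R$. Pair (13) with $m$ and use (14):

$$\frac R2\int khq_1=-\int kS_1-\int\langle z,(S_1,S_2)\rangle\le-\delta_1I+\frac CRI .$$

Finally, $|\Phi|^2-Rh=hq_1+|\beta|^2$, and $\int|\beta|^2\le CI/R^2$ by (11). This proves (8).

If $I=0$, then $\beta=0$ and $\alpha$ is parallel of length $\sqrt R$. The splitting $E=\mathbb C\alpha\oplus\alpha^\perp$ identifies the solution with $p_0$. ∎

We shall also use a consequence of the proof. Fix $u$ and $R$. Suppose a smooth path of smooth pairs through $p_0$ solves the equations up to $O(t^n)$. Then (8), (11) and (13) hold along the path up to $O(t^n)$, because the proof uses only the equations and their first derivatives.

## 4. Proof of Theorem B

### 4.1 Choice of data and the maximum

Let $\Pi$ be the projection onto the space $\mathcal H^+$ of harmonic self-dual forms. By Hodge theory, (7) has a solution $B$ exactly when $R\,\Pi\eta(u)=2\pi w^+$. We show that this can be arranged for every $R$.

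The functionals $\upsilon\mapsto\langle\upsilon(x),\nu\rangle$, with $x\in X$ and $0\ne\nu\in\Lambda^+_x$, span $(\mathcal H^+)^*$. Choose finitely many pairs $(x_i,\nu_i)$ whose functionals span it positively. This is an open condition, so the $x_i$ may be taken distinct. Modify a unit section $u_0$ of $W^+$ near these points so that $\eta(u_0)(x_i)$ is a positive multiple of $\nu_i$.

The set $\{\Pi(h\,\eta(u_0)):h\in C^\infty(X),\ h>0\}$ is a convex cone. Concentrating $h$ near the $x_i$ shows that it is dense in $\mathcal H^+$. Being convex, it is all of $\mathcal H^+$. Choose positive functions $h_0,h_1$ with images $0$ and $2\pi w^+$, and put

$$u_R=(h_0+h_1/R)^{1/2}u_0 .$$

Then $R\,\Pi\eta(u_R)=2\pi w^+$, and $\{u_R:1\le R\le\infty\}$ is $C^\infty$-compact.

Fix $R\ge\max(1,R_0)$, put $u=u_R$, and choose $B$ satisfying (7). Proposition 2 with $k=1$ proves part 1. It also covers the lower Uhlenbeck levels, since they consist of solutions on bundles with the same determinant and $c_2<0$.

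The rest of this section uses only the hypotheses of Proposition 2.

### 4.2 The Hessian

Let $(\dot A,\dot\Phi)\in\ker d^1$ be tangent to the split pairs. Linearizing (13) gives $\mathcal L\dot q=0$, so $\dot q=0$. Thus $\dot\beta=0$ and $\dot\alpha$ is an imaginary multiple of $\alpha$. After an infinitesimal gauge transformation, $\dot\Phi=0$. The linearized Dirac equation then gives $\dot A=0$. Since $\lambda^0=0$, the point $p_0$ is transversely cut out in its stratum.

Split the Coulomb slice as $K_0\oplus K_1$ and the target of the equations as $C_0\oplus C_1$, into trivial and non-trivial representations of $G$. We have just shown that $d^1:K_0\to C_0$ is an isomorphism. So the $C_0$-equation defines the graph of an invariant, hence even, map $\phi:K_1\to K_0$ near zero.

The *Hessian of $f$* is the Hessian at zero of the even function $v\mapsto f(p_0+v+\phi(v))$, restricted to $H^1_{p_0}\subset K_1$. At a regular point it is the usual Hessian of $f|_{\mathcal M}$.

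For $v\in H^1_{p_0}$ consider the path $p_t=p_0+tv+\frac12t^2\phi''(v,v)$. It consists of smooth pairs, by elliptic regularity. It solves the $C_0$-equation up to $O(t^3)$. The $C_1$-equation along it is odd in $t$ and has no linear term, so it also holds up to $O(t^3)$. By (8),

$$\operatorname{Hess}f(v,v)\le-\frac\delta R\lim_{t\to0}\frac{I(p_t)}{t^2}.$$

Suppose the limit is zero. Then $\dot\beta=0$ by (11). Also $\dot q_1=0$, and $\nabla_A\alpha$ vanishes to first order in $t$. Since $SU(2)$ acts simply transitively on $S^3$, we may gauge $\dot\alpha$ to zero. Then $\dot A\alpha=0$, and so $\dot A=0$. Thus $v$ is a gauge direction, and $v=0$. The Hessian is therefore negative definite.

We have $\dim H^1_{p_0}-\dim H^2_{p_0}=\lambda$. If $\lambda>0$, the Kuranishi map $H^1_{p_0}\to H^2_{p_0}$ is odd, so it has a zero on every small sphere by the Borsuk–Ulam theorem. These zeros are non-split solutions, and $f<f(p_0)$ at them by part 1. This proves part 2.

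### 4.3 Regularity

Absorb $\sqrt R$ into $u$ and keep the spin$^c$ connection fixed. With $r=0$, the pair $(d\oplus B,u\oplus0)$ solves (1) if and only if

$$Du+\rho(\vartheta)u=0,\qquad iF_B^+=\tau\,\eta(u).\tag{15}$$

Let $J_u$ be the almost complex structure whose $(1,0)$-forms annihilate $u$. Since $u$ is nowhere zero, any small change of $u$ can be compensated in (15) by small changes of $\tau$ and $\vartheta$. So we may assume that the Nijenhuis tensor of $J_u$ is not identically zero.

Now fix $u$. The triples $(B,\tau,\vartheta)$ satisfying (15) form an affine space. The off-diagonal part of $d^1$ is the complex-linear operator

$$\mathcal N(a,\varsigma)=\Big(d_B^+a-\tau\rho^{-1}(\varsigma u^*)_0,\ \ D_B\varsigma+\rho(\vartheta)\varsigma+\rho(a)u\Big),$$

where $a\in\Omega^1(L)$ and $\varsigma\in\Gamma(W^+\otimes L)$. For parameters near the original ones, its cokernel is $H^2$.

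In a given small open set of these triples, choose one for which the cokernel has least dimension. Then every first variation $\dot{\mathcal N}$ maps $\ker\mathcal N$ into $\operatorname{im}\mathcal N$, since otherwise the corank would drop.

As $\lambda>0$, there is $(a,\varsigma)\in\ker\mathcal N$ that is not a gauge direction. Adding a gauge direction $(-d_B\zeta,u\otimes\zeta)$, we may assume $\varsigma\in\Gamma(u^\perp\otimes L)$. Let $(b,y)$ be orthogonal to $\operatorname{im}\mathcal N$. It lies in the kernel of $\mathcal D_0^*$, an operator of Dirac type. By unique continuation [Ar], it is zero if it vanishes on an open set. We show that it does.

*Case 1: $\varsigma\not\equiv0$.* Work where $\varsigma\ne0$. Every variation $\dot\vartheta$ of type $(1,0)$ preserves (15), and $\rho(\dot\vartheta)\varsigma$ takes arbitrary values. Hence $y=0$ there.

Every $\dot\tau$ that kills $\eta(u)$ also preserves (15). In a local trivialization of $L$, the real and imaginary parts of $\rho^{-1}(\varsigma u^*)_0$ form a basis of $\eta(u)^\perp$. So $\dot\tau\rho^{-1}(\varsigma u^*)_0$ takes arbitrary values, and $b=0$ there.

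*Case 2: $\varsigma\equiv0$.* Then $a\not\equiv0$ has type $(1,0)$, and $d_B^+a=0$. The components of this equation in $\Lambda^{2,0}\oplus\mathbb C\eta(u)$ form an equation of Dirac type. So $a\neq0$ on a dense open set.

Any variation $\dot B$ can be compensated in (15) by a variation of $\tau$. For this variation $\dot{\mathcal N}(a,0)=((\dot B\wedge a)^+,0)$. Where $a\ne0$, these forms span $(\Lambda^{2,0}\oplus\mathbb C\eta(u))\otimes L$ over $\mathbb C$. So $b$ has type $(0,2)$.

Now test $(b,y)$ against $\mathcal N(a',0)=(d_B^+a',0)$ for $a'$ of type $(1,0)$. The $(0,2)$-part of $d_Ba'$ is, up to a constant, the Nijenhuis tensor applied to $a'$. Hence $b=0$ on the open set where that tensor is non-zero. Testing against $\mathcal N(a',0)$ for arbitrary $a'$ supported in this set gives $y=0$ there.

So $H^2=0$, and $\mathcal M$ is smooth of dimension $\lambda$ near the continuation of $p_0$.

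The Hessian form on $K_1$ depends continuously on the parameters. As the perturbation tends to zero, unit vectors in the perturbed spaces $H^1$ subconverge to unit vectors in the original one, by elliptic estimates. So the Hessian stays negative definite, and the Morse index is $\lambda$.

By the equivariant Morse lemma, a neighbourhood of the point is a ball in $\mathbb C^{\lambda/2}$, on which $G$ acts with weight $-1$ and $f=\text{const}-\frac12|z|^2$. The flat Kähler structure has Hamiltonian $f$. ∎

## 5. Proof of Theorem C

If $\mathfrak s\otimes L_1$ indexes a stratum and $d=c_1(L_1)$, then

$$0=c_2(E)=d\cdot(w-d).\tag{16}$$

Let $\mathcal F$ be the finite set of non-torsion classes $d=c_1(L_1)$ with $\mathfrak s\otimes L_1\in\mathcal B$.

The intersection form is indefinite and unimodular, so it has a non-zero integral null vector [MH, Chapter II]. By stereographic projection, rational null rays are dense among all null rays. Since $b_2\ge3$, no open subset of the null cone lies in a hyperplane. So, arbitrarily near any null ray, there is an integral null vector $n$ pairing non-trivially with $c$, with $w_0$ and with every $d\in\mathcal F$. Choose its sign so that $c\cdot n>0$.

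Choose an integral class $v\perp n$ with $v^2\ne0$. The Eichler transvections give classes

$$w_m=\pm\Big(w_0+2m\big[(w_0\cdot n)v-(w_0\cdot v)n\big]-2m^2\,v^2\,(w_0\cdot n)\,n\Big).$$

Direct expansion gives $w_m^2=w_0^2$, and clearly $w_m\equiv w_0\pmod2$. Fix the sign so that $w_m/m^2$ tends to a positive multiple of $n$.

Then $c\cdot w_m\to\infty$, so $\lambda\to\infty$. Also $|d\cdot w_m|\to\infty$ for each $d\in\mathcal F$, so (16) fails for these classes when $m$ is large. The remaining members of $\mathcal B$ have $d$ torsion, and for them (2) gives $\lambda^-=\lambda$. This proves part 1.

For part 2, use $L^2$ norms of harmonic forms. The condition $c^2<0$ says that $\|c^-\|>\|c^+\|$. Hence the null class

$$n_0=\frac{\omega}{\|\omega\|}-\frac{c^-}{\|c^-\|}$$

satisfies $c\cdot n_0\ge\|c^-\|-\|c^+\|>0$. Choose the ray of $n$ so close to that of $n_0$ that $\langle n^+,\omega\rangle>0$ at every point.

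For large $m$ there are then nowhere-zero sections $u_m$ of the canonical spinor bundle with $\eta(u_m)=2\pi w_m^+/m^2$. Normalize them to have positive $\Lambda^{0,0}$ component. They converge smoothly to a nowhere-zero spinor. Take $w=w_m$, $u=u_m$ and $R=m^2$, and let $B$ have harmonic curvature. Then (7) holds. For large $m$, Proposition 2 applies, and so do all the conclusions of Theorem B.

Let $(A,\Phi)$ be a split solution with $d$ torsion. Now $\eta(u)$ is closed. By (6), the integral $\int\langle\eta(\Phi),\eta(u)\rangle$ depends only on the real class $w-2d=w$. It therefore equals its value $R\int|\eta(u)|^2$ at $p_0$. The pointwise Cauchy–Schwarz inequality gives

$$\int h|\Phi|^2\ge R\int h^2 .$$

Inequality (8) with $k=h$ forces $I=0$, so the solution is $p_0$. Together with part 1, this shows that $p_0$ is the only point in the strata indexed by $\mathcal B\cup\{\mathfrak s\}$. It is not a local minimum, by Theorem B(2). ∎
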